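\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ini}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\El}[2]{\genfrac{\{}{\}}{1.3pt}{}{#1}{#2}}

\begin{document}

\title[General higher order polars of plane branches]
{A short proof of the factorization theorem for the general higher order
polars of plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a Barroso, Gwo\'zdziewicz and Masternak determined the
equisingularity class of all higher order polars of a generic plane branch
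with given characteristic. We give a short, self-contained proof of their
theorem, based on the injectivity of one polynomial map.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in\C[[x,y]]$ satisfy $g(0,y)\neq0$. The Newton--Puiseux theorem writes
$g$ as a unit times a product of $\ord g(0,y)$ factors $y-\gamma$, where the
$\gamma$ are Puiseux series in $x$ of positive order. We call them the
\emph{roots} of $g$ and always list them with multiplicities. If $q$ is a
common denominator of their exponents and $\bU_q$ is the group of $q$th roots
of unity, the substitutions $x^{1/q}\mapsto\epsilon x^{1/q}$ with
$\epsilon\in\bU_q$ are called \emph{conjugations}. They preserve orders and
permute transitively the roots of each irreducible factor of $g$. For
irreducible $v$ and $v'$, the \emph{contact} $\cont(v,v')$ is the largest order
of a difference between a root of $v$ and a root of $v'$. The set $\Char(v)$ of
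\emph{characteristic exponents} consists of the orders of the differences of
distinct roots of $v$.

Denote by $K=K(b_0,\dots,b_h)$ the equisingularity class formed by the
irreducible $f\in\C[[x,y]]$ with $\ord f=\ord f(0,y)=b_0>1$ and characteristic
exponents $b_1/b_0<\dots<b_h/b_0$. Set
\[
e_\ell=\gcd(b_0,\dots,b_\ell),\qquad n_\ell=e_{\ell-1}/e_\ell,\qquad
m_\ell=b_\ell/e_\ell ,
\]
so that $e_h=1$, $n_\ell>1$ and $\gcd(m_\ell,n_\ell)=1$. Let $I$ be the set of
integers $i\geq b_0$ that are divisible by $e_{\ell-1}$ whenever $i<b_\ell$.
The members of $K$ are exactly the series
\begin{equation}\label{eq:param}
f=uP_\alpha,\qquad P_\alpha=\prod_{\epsilon\in\bU_{b_0}}(y-\alpha_\epsilon),
\qquad \alpha_\epsilon=\sum_{i\in I}a_i\epsilon^ix^{i/b_0},\qquad
\alpha=\alpha_1,
\end{equation}
with $u\in\C[[x,y]]$ and $u(0,0)\,a_{b_1}\cdots a_{b_h}\neq0$. Moreover
\begin{equation}\label{eq:orders}
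\ord(\alpha_\epsilon-\alpha)=b_\ell/b_0\quad\text{for }
\epsilon\in\bU_{e_{\ell-1}}\setminus\bU_{e_\ell}.
\end{equation}
For these classical facts see \cite[Chapter 1]{Book}. Let $\lambda_\ell$ be
what remains of $\alpha$ after deleting the terms with $i\geq b_\ell$, and let
$f_\ell\in\C[[x]][y]$ be its minimal polynomial. All roots of $f$ give the same
$f_\ell$, and $\Char(f_\ell)=\{b_1/b_0,\dots,b_{\ell-1}/b_0\}$.

A statement holds for \emph{generic} $f\in K$ if it holds whenever $W(f)\neq0$,
where $W$ is some polynomial in finitely many Taylor coefficients of $f$ that
does not vanish identically on $K$.

For $A\subset\N^2$, the convex hull $\cN(A)$ of $A+\R_{\geq0}^2$ is its
\emph{Newton diagram}, and $\cN(g)$ is the diagram of the support of $g$. By an
\emph{edge} we mean a compact one; its \emph{inclination} is its width divided
by its height. Write $\El{M}{N}=\cN(\{(M,0),(0,N)\})$. A diagram that meets
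both axes is, in exactly one way, a Minkowski sum $\sum_{j=1}^r\El{M_j}{N_j}$
with $\gcd(M_j,N_j)=1$ and $M_j/N_j$ non-increasing. This sum, which is empty
for the whole quadrant, is its \emph{long canonical representation}. As in
\cite{GGM}, the $t$th \emph{symbolic derivative} of a diagram $\Delta$ is
$\Delta^{(t)}=\cN\bigl((\Delta-(0,t))\cap\N^2\bigr)$.

\begin{example}
For $\Delta=\El85$ one finds $\Delta^{(1)}=\El21+\El53$ and
$\Delta^{(3)}=\El21+\El21$.
\end{example}

Given a rational $\sigma>0$, let $\ini_\sigma g$ collect the terms $x^iy^j$ of
$g$ for which $i+\sigma j$ is least. This operation is multiplicative, so
\begin{equation}\label{eq:newton}
(\ini_\sigma g)(1,Y)=\mathrm{const}\cdot
\prod_{\ord\gamma\geq\sigma}\bigl(Y-[x^\sigma]\gamma\bigr),
\end{equation}
where $\gamma$ runs over the roots of $g$ and $[x^\sigma]\gamma$ is the
coefficient of $x^\sigma$. Thus the height of an edge of $\cN(g)$ of
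inclination $\sigma$ is the number of roots of order $\sigma$. We call $g$
\emph{non-degenerate} on this edge if the nonzero zeros of \eqref{eq:newton}
are simple, that is, if these roots have pairwise distinct initial terms.

Our aim is a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{GGM}}]\label{main}
For generic $f\in K(b_0,\dots,b_h)$ the following holds for every $k$ with
$1\leq k<b_0$. Let $i_k$ be the largest $\ell$ such that $e_{\ell-1}>k$. Then
\[
\frac{\partial^kf}{\partial y^k}=\Gamma^{(1)}\cdots\Gamma^{(i_k)},
\]
where each $\Gamma^{(\ell)}\in\C[[x,y]]$ has these properties.
\begin{enumerate}
\item All its irreducible factors have contact $b_\ell/b_0$ with $f$.
\item Define $t$ by $0<t\leq n_\ell$ and $t\equiv k\pmod{n_\ell}$. Put
$\Delta_\ell=\El{m_\ell}{n_\ell}$ and
$m=\min\{e_\ell,k\}-\lceil k/n_\ell\rceil$, and let $\sum_{j=1}^r\El{M_j}{N_j}$
be the long canonical representation of $\Delta_\ell^{(t)}$. Then
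\[
\Gamma^{(\ell)}=\prod_{j=1}^rz_j^{(\ell)}\prod_{i=1}^mw_i^{(\ell)}
\]
with irreducible factors such that:
\begin{enumerate}
\item[(2a)] $\cont(f_\ell,z_j^{(\ell)})=\frac{M_j}{n_1\cdots n_{\ell-1}N_j}$,
and $\Char(z_j^{(\ell)})$ consists of
$\frac{b_1}{b_0},\dots,\frac{b_{\ell-1}}{b_0}$ together with, if $N_j>1$, the
number $\frac{M_j}{n_1\cdots n_{\ell-1}N_j}$;
\item[(2b)] $\cont(f_\ell,w_i^{(\ell)})=\frac{b_\ell}{b_0}$ and
$\Char(w_i^{(\ell)})=\{\frac{b_1}{b_0},\dots,\frac{b_\ell}{b_0}\}$;
\item[(2c)] any two of these $r+m$ factors, $v$ and $v'$, satisfy
\[\cont(v,v')=\min\{\cont(f_\ell,v),\cont(f_\ell,v')\}.\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (1) needs no genericity. It is due to Merle \cite{Merle} for $k=1$ and to
Casas-Alvero \cite{Higher} for all $k$. The factors $w_i^{(\ell)}$ were found
by Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{Forum}. The first polar of a
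generic branch was described by Casas-Alvero \cite{C83,C90} and, branch by
branch, by Hefez, Hernandes and Hern\'andez Iglesias \cite{HHH}. For general
$k$ the only earlier proof known to us is that of \cite{GGM}.

From \cite{GGM} we take the substitution that moves $\lambda_\ell$ to $0$, and
the idea of varying the Puiseux coefficients $a_{b_\ell+qe_\ell}$ and looking
at the first change in the equation. In that paper the change is evaluated by
means of sums over roots of unity and congruences. Its monomials are then
matched with the lattice points of a polygon to obtain a triangular system.
We do neither. We only note that the relative change has simple poles. This
makes a certain polynomial map $\C^{n_\ell-1}\to\C^{n_\ell-1}$ injective
(Proposition~\ref{key}), and hence dominant.

We also do without the two research results on which \cite{GGM} relies. The
decomposition theorem \cite[Theorem 6.2]{Forum} is not needed, because one
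lemma produces both kinds of factors and a count shows that there are no
others. The theorem of Gryszka and Gwo\'zdziewicz \cite[Theorem 3]{GG}, which
converts conditions on $\alpha$ into conditions on $f$, is replaced by the
weaker Lemma~\ref{transfer}. Besides the facts recalled above and Rolle's
theorem, we use two textbook statements about the Zariski topology
\cite[Chapter I, \S8]{Mumford}:
\begin{enumerate}
\item[(A)] An injective polynomial map $\C^q\to\C^q$ has dense image
(otherwise its nonempty fibres would have positive dimension).
\item[(B)] The image of a nonempty open subset of $\C^q$ under a polynomial map
contains a nonempty open subset of its own closure (Chevalley).
\end{enumerate}

\section{Symbolic and ordinary derivatives}

In this section and the next we fix $k\geq1$ and $\ell$ with $k<e_{\ell-1}$,
and abbreviate
\[
n=n_\ell,\quad e=e_\ell,\quad \rho=\frac{m_\ell}{n_\ell},\quad
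d=\frac{b_0}{e_{\ell-1}}=n_1\cdots n_{\ell-1},\quad
a=a_{b_\ell},\quad \lambda=\lambda_\ell .
\]
Then $ne=e_{\ell-1}$ and $\rho=db_\ell/b_0>1$. With $t$ and $m$ as in
Theorem~\ref{main} we have $k=pn+t$, where $p=\lceil k/n\rceil-1$ and
$0\leq p<e$. We write $s^+=\max\{s,0\}$.

\begin{lemma}\label{symbolic}
All edges of $\Delta_\ell^{(t)}$ have inclination greater than $\rho$. There is
a nonzero homogeneous polynomial $D$ such that, if $D(C_0,\dots,C_{n-t})\neq0$,
then
\[
H=\sum_{s=0}^{n-t}C_s\,x^{\lceil\rho s\rceil}y^{n-t-s}
\]
has Newton diagram $\Delta_\ell^{(t)}$ and is non-degenerate on every edge.
\end{lemma}

\begin{proof}
The leftmost lattice point of $\Delta_\ell$ at height $n-s$ has abscissa
$\lceil\rho s\rceil$. Hence $\cN(H)=\Delta_\ell^{(t)}$ when no $C_s$ vanishes.
The first assertion follows, since $\lceil\rho s\rceil>\rho s$ for $0<s<n$.

For each edge, take the terms of $H$ on it, set $x=1$, divide by the lowest
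power of $y$ and form the discriminant. It is homogeneous in the $C_s$. It is
not the zero polynomial, because the two endpoints alone give a binomial with
simple zeros. Let $D$ be the product of these discriminants and of all the
$C_s$.
\end{proof}

The next lemma, and the use of Rolle's theorem to prove it, come from
\cite[Section~5]{Forum}.

\begin{lemma}\label{rolle}
There are pairwise distinct $A_1,\dots,A_m\in\C\setminus\{0,a^n\}$ such that
\[
\frac{\partial^k}{\partial Y^k}(Y^n-a^n)^e=
\mathrm{const}\cdot Y^{n-t}(Y^n-a^n)^{(e-k)^+}\prod_{i=1}^m(Y^n-A_i).
\]
\end{lemma}

\begin{proof}
Rescale $Y$ so that $a=1$. Let $E_j$ be the $j$th derivative of $(Y^n-1)^e$ and
put $\nu_j=\min\{e,j\}-\lceil j/n\rceil$. We claim that $E_j$ has at least
$\nu_j$ distinct zeros in the interval $(0,1)$, for $0\leq j\leq k$. This is
clear for $j=0$. Now $E_j$ also vanishes at $1$ if $j<e$, and at $0$ if
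$n\nmid j$. So if the claim holds for $j$, Rolle's theorem gives $E_{j+1}$ at
least $\nu_j+\mathbf 1_{j<e}+\mathbf 1_{n\nmid j}-1=\nu_{j+1}$ distinct zeros
in $(0,1)$.

By the binomial formula $E_k=Y^{n-t}Q(Y^n)$ with $\deg Q=e-p-1=(e-k)^++m$. We
have found $m=\nu_k$ distinct zeros of $Q$ in $(0,1)$, and $Q$ vanishes to
order at least $(e-k)^+$ at $1$. These zeros exhaust its degree.
\end{proof}

\section{Technical tools}

The least common denominator of the exponents of $\lambda$ is $d$. For
$g\in\C[[x,y]]$ and a Puiseux series $\gamma$ put
\[
\hat g=g\bigl(x^d,y+\lambda(x^d)\bigr)\in\C[[x,y]],\qquad
\hat\gamma=\gamma(x^d)-\lambda(x^d).
\]
As $\gamma$ runs over the roots of $g$, the series $\hat\gamma$ runs over those
of $\hat g$. Call $\gamma$ \emph{close} if $\ord\hat\gamma\geq\rho$, that is,
if $\ord(\gamma-\lambda)\geq b_\ell/b_0$. The only close root of $f_\ell$ is
$\lambda$. By \eqref{eq:orders} the close roots of $f$ are the
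$\alpha_\epsilon$ with $\epsilon\in\bU_{ne}$, and for them
\begin{equation}\label{eq:close}
\hat\alpha_\epsilon=\epsilon^{b_\ell}a\,x^\rho+\cdots .
\end{equation}
Dots always stand for terms of higher order in $x$. The map
$\epsilon\mapsto\epsilon^{b_\ell}$ sends $\bU_{ne}$ onto $\bU_n$ and has kernel
$\bU_e$.

The first lemma is a variant of \cite[Lemma 3.1]{GGM} that allows $M/N=\rho$.

\begin{lemma}\label{branch}
Let $g(0,y)\neq0$, and let $v$ be an irreducible factor of $g$ with a close
root $\gamma$.
\begin{enumerate}
\item[(i)] If $v'$ is irreducible and has a close root, then
$\cont(v,v')=\frac1d\max\ord(\hat\gamma-\hat\gamma')$, where $\gamma'$ runs
over the close roots of $v'$.
\item[(ii)] Suppose that $\hat\gamma$ has initial term $cx^{M/N}$, with $c\neq0$
and $\gcd(M,N)=1$, and that this initial term occurs only once among the roots
of $\hat g$. Then $v$ has $dN$ roots. Exactly $N$ of them are close, and they
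give roots of $\hat g$ with initial terms $\zeta cx^{M/N}$, $\zeta\in\bU_N$.
The set $\Char(v)$ is $\Char(f_\ell)$, with $M/(dN)$ added if $N>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conjugation is transitive on the roots of $v$, so the contact is the
maximum of $\ord(\gamma-\gamma')$ over all roots $\gamma'$ of $v'$. This order
is at least $b_\ell/b_0$ exactly when $\gamma'$ is close.

(ii) Let $\tau=\lambda+cx^{M/(dN)}$, a truncation of $\gamma$. A conjugation
that fixes $\tau$ sends $\gamma$ to a root of $g$ with the same truncation, so
it fixes $\gamma$. Hence truncation is a bijection from the conjugates of
$\gamma$ to those of $\tau$, and therefore preserves the orders of their
differences. The series $\tau$ has $dN$ conjugates, indexed by $\bU_{dN}$. The
subgroup $\bU_N$ gives the series $\lambda+\zeta cx^{M/(dN)}$, $\zeta\in\bU_N$.
The other elements move $\lambda$. They give series that are not close, and the
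orders of their differences with $\tau$ make up $\Char(f_\ell)$.
\end{proof}

\begin{lemma}\label{transfer}
Let $G$ be a nonzero polynomial in finitely many of the $a_i$, $i\in I$. Then a
generic $f\in K$ has a root whose coefficients satisfy $G\neq0$.
\end{lemma}

\begin{proof}
Choose an integer $L$ larger than $b_h$ and than all indices occurring in $G$.
Let $\pi$ denote reduction modulo $(x,y)^L$. Then $\pi(uP_\alpha)$ is a
polynomial function $\varphi$ of finitely many coefficients of $u$ and
$\alpha$, among which we include $u(0,0)$ and the $a_i$ with $i<L$. In the
affine space of these coefficients the open set
$V=\{u(0,0)a_{b_1}\cdots a_{b_h}G\neq0\}$ is dense. By \eqref{eq:param},
$\varphi(V)\subset\pi(K)\subset\overline{\varphi(V)}$. So (B) provides a
polynomial $W$ with
\[
\emptyset\neq\pi(K)\cap\{W\neq0\}\subset\varphi(V).
\]
Let $f=uP_\alpha\in K$ satisfy $W(\pi(f))\neq0$. Then $\pi(f)=\pi(u'P_\beta)$
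for some $u'$ and $\beta$ with $G(\beta)\neq0$. As $\ord\beta\geq1$, we get
\[
\sum_{\epsilon\in\bU_{b_0}}\ord(\beta-\alpha_\epsilon)=\ord f(x,\beta)\geq L .
\]
Some summand is at least $L/b_0$. The corresponding root $\alpha_\epsilon$
shares with $\beta$ all coefficients of index $i<L$, so
$G(\alpha_\epsilon)=G(\beta)\neq0$.
\end{proof}

We come to the main step. Give $x^iy^j$ the \emph{weight} $i+\rho j$. The
substitution $y=x^\rho Y$ turns weights into exponents of $x$, and we have
\begin{equation}\label{eq:F}
F_\alpha:=\hat P_\alpha(x,x^\rho Y)
=\prod_{\epsilon\in\bU_{b_0}}(x^\rho Y-\hat\alpha_\epsilon)
=B\,x^\omega(Y^n-a^n)^e+\cdots .
\end{equation}
Indeed, by \eqref{eq:close} the factors with $\epsilon\in\bU_{ne}$ begin with
$(Y-\epsilon^{b_\ell}a)x^\rho$. Each remaining factor has order less than
$\rho$, prescribed by \eqref{eq:orders}, and its initial coefficient is a
number determined by $\lambda$. So $B\neq0$ depends only on $\lambda$, and
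$\omega=\ord\hat P_\alpha(x,0)$ is an integer that depends only on $K$ and
$\ell$.

All terms of $\hat P_\alpha$ thus have weight at least $\omega$. For
$0\leq j\leq ne$ let
\[
c_j(\alpha)=\text{the coefficient of }x^{\lceil\omega-\rho j\rceil}y^j
\text{ in }\hat P_\alpha .
\]
This is the only monomial of $y$-degree $j$ with weight in $[\omega,\omega+1)$.
Each $c_j$ is a polynomial in finitely many $a_i$. If $n\mid j$, then by
\eqref{eq:F} $c_j$ is nonzero and depends only on $\lambda$ and $a$.

The indices $b_\ell+qe$ with $0<q<n$ lie in $I$ and differ from
$b_1,\dots,b_h$. The corresponding coefficients of $\alpha$ can therefore be
changed at will without leaving $K$ and without changing $\lambda$ or $a$.

\begin{proposition}\label{key}
With all other coefficients of $\alpha$ fixed, the polynomial map
\[
\C^{n-1}\to\C^{n-1},\qquad
(a_{b_\ell+e},\dots,a_{b_\ell+(n-1)e})\mapsto(c_{pn+1},\dots,c_{pn+n-1})
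\]
is injective. By \textup{(A)}, its image is dense.
\end{proposition}

\begin{proof}
Let $\alpha\neq\beta$ be two series of the family. Then
$\alpha-\beta=\delta x^{i/b_0}+\cdots$ with $\delta\neq0$, $i=b_\ell+qe$ and
$0<q<n$. Computing with Puiseux series in $x$ over the field $\C(Y)$, we get
\[
\frac{F_\beta}{F_\alpha}
=\prod_{\epsilon\in\bU_{b_0}}
\Bigl(1+\frac{\hat\alpha_\epsilon-\hat\beta_\epsilon}
{x^\rho Y-\hat\alpha_\epsilon}\Bigr)
=1+x^{q/n}\sum_{\epsilon\in\bU_{ne}}
\frac{\delta\epsilon^i}{Y-\epsilon^{b_\ell}a}+\cdots ,
\]
because each numerator begins with $\delta\epsilon^ix^{\rho+q/n}$, while the
denominators with $\epsilon\notin\bU_{ne}$ have order less than $\rho$.

The sum has at most simple poles, located at zeros of $Y^n-a^n$, and it
vanishes at infinity. So it equals $R(Y)/(Y^n-a^n)$ with $\deg R<n$. Its
residue at $a$ is $\sum_{\epsilon\in\bU_e}\delta\epsilon^i=e\delta$, so
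$R\neq0$. Multiplying by \eqref{eq:F} gives
\[
F_\beta-F_\alpha=B\,x^{\omega+q/n}R(Y)(Y^n-a^n)^{e-1}+\cdots .
\]
Take a nonzero term $R_jY^j$ of $R$. Since $\deg R<n$, the coefficient of
$Y^{pn+j}$ in $R(Y)(Y^n-a^n)^{e-1}$ is $R_j\binom{e-1}{p}(-a^n)^{e-1-p}\neq0$.
So $\hat P_\alpha$ and $\hat P_\beta$ differ at a monomial of $y$-degree $pn+j$
and weight $\omega+q/n<\omega+1$. This says that
$c_{pn+j}(\alpha)\neq c_{pn+j}(\beta)$. Finally $j\neq0$, since $c_{pn}$ is
constant in the family.
\end{proof}

\section{Proof of the main theorem}

\subsection*{The generic condition}
For $k$ and $\ell$ as above put $J=(p+1)n=k+n-t$ and
\[
C_s(\alpha)=\frac{(J-s)!}{(J-s-k)!}\,c_{J-s}(\alpha)\quad(0\leq s\leq n-t),
\qquad G_{k,\ell}=D(C_0,\dots,C_{n-t}),
\]
with $D$ from Lemma~\ref{symbolic}. In a family as in Proposition~\ref{key},
$C_0$ is a nonzero constant and $(C_1,\dots,C_{n-t})$ runs over a dense subset
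of $\C^{n-t}$. As $D$ is nonzero and homogeneous, $G_{k,\ell}$ is a nonzero
polynomial in the $a_i$. Apply Lemma~\ref{transfer} to the product of the
finitely many $G_{k,\ell}$. It shows that a generic $f\in K$ can be written as
$f=uP_\alpha$ with all $G_{k,\ell}(\alpha)\neq0$. Fix such $f$ and $\alpha$,
fix $k$, and put $g=\partial^kf/\partial y^k$.

\subsection*{The close roots of the polar}
Let $\ell\leq i_k$. All terms of $\hat u-u(0,0)$ have weight at least $1$. So
$\hat f$ and $u(0,0)\hat P_\alpha$ have the same terms of weight less than
$\omega+1$. Since $\hat g=\partial^k\hat f/\partial y^k$, formula \eqref{eq:F}
and Lemma~\ref{rolle} give
\begin{equation}\label{eq:rho}
(\ini_\rho\hat g)(1,Y)=
\mathrm{const}\cdot Y^{n-t}(Y^n-a^n)^{(e-k)^+}\prod_{i=1}^m(Y^n-A_i).
\end{equation}
In particular $\ini_\rho\hat g$ has a term of $y$-degree $n-t$. For
$\sigma>\rho$, no term of larger $y$-degree can then occur in
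$\ini_\sigma\hat g$. For $0\leq s\leq n-t$, the coefficient of $y^{n-t-s}$ in
$\hat g$ is $u(0,0)\,C_s\,x^{\omega-\rho J+\lceil\rho s\rceil}+\cdots$, and
$C_s\neq0$. Hence, with $H$ as in Lemma~\ref{symbolic},
\begin{equation}\label{eq:sigma}
\ini_\sigma\hat g=u(0,0)\,x^{\omega-\rho J}\,\ini_\sigma H
\qquad\text{for all }\sigma>\rho .
\end{equation}

Let $Z_\ell$ be the list of close roots $\gamma$ of $g$ with
$([x^\rho]\hat\gamma)^n\neq a^n$. By \eqref{eq:newton} and \eqref{eq:rho}, it
consists of $mn$ roots with $\ord\hat\gamma=\rho$ and $n-t$ roots with
$\ord\hat\gamma>\rho$. By \eqref{eq:sigma} and Lemma~\ref{symbolic}, each
summand $\El{M_j}{N_j}$ of $\Delta_\ell^{(t)}$ accounts for $N_j$ roots of the
second kind, with $\ord\hat\gamma=M_j/N_j$. These are all of them, as
$\sum N_j=n-t$. Since the $A_i$ are distinct and $H$ is non-degenerate,
\begin{equation}\label{eq:distinct}
\text{the series $\hat\gamma$, $\gamma\in Z_\ell$, are nonzero and have
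pairwise distinct initial terms.}
\end{equation}
By the definition of $Z_\ell$, no other root of $\hat g$ has one of these
initial terms. By \eqref{eq:close}, neither has any root of $\hat f$.

\subsection*{The factors}
Let $\Gamma^{(\ell)}$ be the product of the irreducible factors of $g$ that
have a root in $Z_\ell$. Let $v$ be such a factor, with root $\gamma\in Z_\ell$
and $\ord\hat\gamma=M/N$ in lowest terms. Lemma~\ref{branch}(ii) applies to it:
$v$ has exactly $N$ close roots, and they all lie in $Z_\ell$ and give the same
order $M/N$. Hence there is one factor $z_j^{(\ell)}$ for each summand
$\El{M_j}{N_j}$, and there are $m$ factors $w_i^{(\ell)}$ with
$M/N=m_\ell/n_\ell$. The same lemma gives their characteristic exponents, as
stated in (2a) and (2b).

If two series have different initial terms, the order of their difference is
the smaller of their orders. So Lemma~\ref{branch}(i) yields
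\[
\cont(f,v)=\frac\rho d=\frac{b_\ell}{b_0},\qquad
\cont(f_\ell,v)=\frac{M}{dN},
\]
and, by \eqref{eq:distinct},
$\cont(v,v')=\min\{\cont(f_\ell,v),\cont(f_\ell,v')\}$ for every other factor
$v'$ of $\Gamma^{(\ell)}$. This proves (1) and (2).

\subsection*{There are no other factors}
We count as in \cite[Lemma 6.1]{Forum}. By \eqref{eq:rho}, $Z_\ell$ has
$(ne-k)-n(e-k)^+$ members. By Lemma~\ref{branch}(ii), $\Gamma^{(\ell)}$ has $d$
times as many roots, that is,
\[
\frac{b_0}{e_{\ell-1}}(e_{\ell-1}-k)^+-\frac{b_0}{e_\ell}(e_\ell-k)^+ .
\]
Since $e_{i_k}\leq k$, the sum of these numbers over $1\leq\ell\leq i_k$
telescopes to $b_0-k=\ord g(0,y)$. The $\Gamma^{(\ell)}$ divide $g$, and by (1)
they are pairwise coprime. So $g$ is their product times a unit, which we
absorb into one of the irreducible factors. This proves
Theorem~\ref{main}.\qed

\begin{example}
In $K(12,16,31)$ take $\alpha=x^{4/3}+\xi x^{5/3}+\eta x^2+x^{31/12}$ and
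$\ell=1$. Then $n=3$, $e=4$, $\omega=16$, and up to terms of weight at least
$17$
\[
\hat P_\alpha=P_\alpha\equiv(y^3-x^4-3\xi x^3y-3\eta x^2y^2)^4 .
\]
For $p=0$ and $p=3$ the maps of Proposition~\ref{key} send $(\xi,\eta)$ to
\[
(c_1,c_2)=(12\xi,\ 12\eta+54\xi^2)\qquad\text{and}\qquad
(c_{10},c_{11})=(-12\xi,\ -12\eta).
\]
For $k=10$ we have $p=3$, $t=1$, $m=0$ and $\Delta_1^{(1)}=\El32$. The vertex
$(3,0)$ of this diagram corresponds to $c_{10}$. So the tenth polar of
$P_\alpha$ is a branch with characteristic exponent $3/2$ exactly when
$\xi\neq0$. The non-generic branch exhibited in \cite[Section~4]{GGM} has
$(\xi,\eta)=(0,1)$.
\end{example}

\end{document}
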